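\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Elastic soliton tunneling in the variable coefficient Fokas-Lenells equation: Necessity of the Wronskian condition and sharp bounds on the radiation tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bright solitons of the variable coefficient Fokas-Lenells equation when the dispersion, the nonlinearity and the gain/loss are prescribed independently. Solitons are known to keep their shape across a barrier if the gain is tied to the other two coefficients by a Wronskian condition. We prove that this condition is also necessary, with no smallness or slowness assumption on the barrier. First we construct the solution for arbitrary coefficients. Next we show that an $N$-soliton of nonzero area develops a tail as soon as the condition fails, and that the charge of this tail beyond a distance $X$ eventually exceeds $e^{-c\sqrt X}$ for every $c>0$. This covers every one soliton and, for each $N$, almost every $N$-soliton. The power $1/2$ of $X$ is shown to be optimal. Finally, for Gaussian and other rapidly decaying barriers, we prove that an incoming soliton emerges as a pure soliton if and only if the Wronskian condition holds at all times.
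\end{abstract}

\section{Introduction}

Optical solitons owe their persistence to a balance between dispersion and nonlinearity \cite{HT}. In an inhomogeneous fibre both effects vary along the line, and the balance can be restored by a suitable gain or loss. This is the basis of soliton management \cite{SH,SHB}. One of its best known consequences is nonlinear tunneling, in which a soliton crosses a barrier in the coefficients and recovers its shape \cite{Newell,SCPB}.

For ultrashort pulses the nonlinear Schr\"odinger equation (NLSE) is replaced by higher order models such as the Fokas-Lenells equation (FLE) \cite{Fokas,Lenells,LF}. Its bright $N$-soliton solutions were found by Lenells \cite{Dress} and Matsuno \cite{Matsuno}, and global solutions with constant coefficients were constructed by inverse scattering in \cite{CF,LCF}. Recently Talukdar, Ramakrishnan, Nandy and Lakshmanan \cite{TRNL} introduced the variable coefficient FLE (vcFLE)
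\begin{equation}\label{vc}
q_{xt}-D(t)q+2iR(t)|q|^2q_x=\Gamma(t)q_x ,
\end{equation}
with dispersion $D$, nonlinearity $R$ and gain/loss $\Gamma$. They imposed the Wronskian condition
\begin{equation}\label{W}
\Gamma=\Gamma_W:=\frac{RD'-DR'}{2RD}.
\end{equation}
Under this condition they obtained a Lax pair, the one and two soliton solutions and a scheme for $N$ solitons, and they showed that the solitons tunnel through Gaussian barriers without distortion. A nonlocal version is treated in \cite{TRNL2}.

However, these results do not say whether \eqref{W} is needed for tunneling. Losing the Lax pair does not by itself prevent a particular soliton from crossing a specially shaped barrier, since radiation emitted in one part of the barrier might be reabsorbed in another. Lashkin \cite{Lashkin} computed the radiation from weakly perturbed FLE solitons by perturbation theory, which cannot exclude such cancellations for a barrier of finite size. The closest rigorous results known to us are those of Mu\~noz \cite{Mu1,Mu2,Mu3}, who proved inelasticity for generalized KdV and NLSE solitons in slowly varying media.

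In this paper we treat Eq.~\eqref{vc} with $D,R>0$ and without the constraint \eqref{W}, and we prove the converse of the tunneling result of \cite{TRNL}. Let $L(X,t)$ be the part of the charge $e^{-2\int\Gamma dt}\int|q_x|^2dx$ that has passed to the left of $x=-X$ by time $t$. For a multisoliton it is exponentially small in $X$. Our results are as follows.
\begin{enumerate}
\item If \eqref{W} first fails at a time $t_0$ and the incoming $N$-soliton has $\int q(x,t_0)\,dx\neq0$, then $X^{-1/2}\ln L(X,t)\to0$ as $X\to\infty$, at every later time (Theorem~\ref{T1}). No subsequent choice of the coefficients can restore the soliton. The hypothesis holds for every one soliton and for almost every $N$-soliton.
\item The exponent $1/2$ is optimal. For each $\theta<1/2$ there is a barrier violating \eqref{W} that leaves $L\le e^{-X^\theta}$ (Theorem~\ref{T2}).
\item For rapidly decaying barriers, including the Gaussian ones of \cite{TRNL}, a one soliton tunnels elastically if and only if \eqref{W} holds identically (Theorem~\ref{T3}).
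\end{enumerate}

The mechanism is simple. A localized solution must satisfy $D\int q\,dx=2iR\int|q|^2q_x\,dx$, as one sees by integrating \eqref{vc} in $x$. If the area $\int q\,dx$ is not zero, this relation determines the medium from the pulse, so that a localized pulse can evolve in only one way. We turn this observation into a quantitative estimate. The plan of contradicting a monotonicity formula by a lower bound on a spatial tail is due to Martel and Merle \cite{MM}, who used it for the quartic KdV equation. Decay at two times has also been used to prove unique continuation, for example in \cite{Zhang,HMPZ}.

In Sec.~2 we reduce the equation, construct its solutions and derive the conservation laws. In Sec.~3 we study the bright solitons and their area. Sec.~4 contains the main estimate, which we apply to tunneling in Sec.~5. We conclude in Sec.~6.

\section{Reduced equation and conservation laws}

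Let $D,R$ be positive $C^1$ functions, let $\Gamma$ be continuous, and suppose that $\int D\,dt$ diverges at both ends. Put
\begin{equation}
q=e^{\int_0^t\Gamma}\,u,\qquad \tau=\int_0^tD,\qquad \kappa=\frac RD\,e^{2\int_0^t\Gamma}.
\end{equation}
Writing $t$ again for $\tau$, we obtain
\begin{equation}\label{E}
u_{xt}=u-2i\kappa(t)\,\cN(u),\qquad \cN(u)=|u|^2u_x .
\end{equation}
In the original time $(\ln\kappa)'=2(\Gamma-\Gamma_W)$. Hence \emph{the Wronskian condition says exactly that $\kappa$ is constant}. In that case \eqref{E} is the ordinary FLE, so all its $N$-solitons are transmitted. The corresponding remark for the NLSE was made in \cite{Gurses,Kundu}.

Multiplying $u$ by a constant, we normalize the value of $\kappa$ before the barrier to $1$, and we set $g=\kappa-1$. We assume throughout that $\kappa$ is bounded. Unless stated otherwise it need only be real and measurable, so steps are allowed.

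The linear waves $e^{i(kx-t/k)}$ have group velocity $-1/k^2$ and all travel to the left. We therefore impose a boundary condition only on the right, as in the Goursat problem for the sine-Gordon equation \cite{KN}. By a \emph{solution} we mean a function $u$ such that $u$ and $v=u_x$ are continuous, both decay exponentially as $x\to+\infty$ locally uniformly in $t$, and $v_t=u-2i\kappa|u|^2v$ holds in integrated form.

\begin{lemma}\label{L1}
Let $u(\cdot,t_1)\in C^1(\R)$ satisfy $|u|+|u_x|=O(e^{-ax})$ as $x\to+\infty$, where $a>0$. Then Eq.~\eqref{E} has a unique solution for all $t\ge t_1$. It has the same decay rate, and
\begin{equation}\label{charge}
\int_x^\infty|u_x(y,t)|^2dy+\int_{t_1}^t|u(x,t')|^2dt'=\int_x^\infty|u_x(y,t_1)|^2dy .
\end{equation}
\end{lemma}

\begin{proof}
On continuous functions on $[-X,\infty)$ use the norm
\begin{equation}
\|v\|_{\infty,X}=\sup_{x\ge-X}e^{a(x+X)}|v(x)| .
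\end{equation}
Since $u=-\int_x^\infty v$ satisfies $\|u\|_{\infty,X}\le a^{-1}\|v\|_{\infty,X}$, the equation for $v$ is a locally Lipschitz differential equation in this Banach space. The nonlinear term only rotates the phase of $v$, so $\partial_t|v|\le|u|$. Thus the norm grows at most like $e^{(t-t_1)/a}$ and the solution is global. By uniqueness the solutions for different $X$ agree. Finally $\partial_t|v|^2=\partial_x|u|^2$, which gives \eqref{charge}.
\end{proof}

A distributional solution with the same data that is bounded in $H^1(\R)$ coincides with this solution. Indeed, it has $v_t\in L^\infty_tL^2_x$, so $u$ is continuous and \eqref{charge} holds. This gives $u=O(e^{-ax})$, and the linear equation for $v$ then shows that $v$ is continuous and $O(e^{-ax})$.

With $\rho=|u|^2$ and $\cP=\Im(u^*u_x)$, the charge, momentum and energy are
\begin{equation}
M[u]=\int_\R|u_x|^2dx,\qquad P[u]=\int_\R\cP\,dx,\qquad E_\kappa[u]=\int_\R(\rho+\kappa\rho\cP)\,dx .
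\end{equation}
If the incoming soliton has charge $M_0$, we define the \emph{trailing charge}
\begin{equation}
L(X,t)=M_0-\int_{-X}^\infty|u_x(x,t)|^2dx .
\end{equation}
By \eqref{charge},
\begin{equation}\label{mono}
L(X,t_2)=L(X,t_1)+\int_{t_1}^{t_2}|u(-X,t)|^2dt ,
\end{equation}
so $L$ is nondecreasing in $t$. If $M[u(t)]=M_0$, then $L(X,t)=\int_{-\infty}^{-X}|u_x|^2dx$. Letting $x\to-\infty$ in \eqref{charge} shows that the charge is conserved as long as $u$ is bounded in $H^1$.

The remaining conservation laws need some care, because $u_t$ need not lie in $L^2(\R)$. We use the operator $Vf(t)=\int_0^tf$ on $L^2(0,T)$, which satisfies
\begin{equation}\label{accr}
2\Re\langle Vf,f\rangle=\Big|\int_0^Tf\,dt\Big|^2 .
\end{equation}

\begin{lemma}\label{L2}
For $y>0$ and $m=0,1,2,\dots$ we have $\|V^me^{-yV}\|\le(T/y)^{m/2}$. Moreover $e^{-yV}\to0$ strongly as $y\to\infty$.
\end{lemma}

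\begin{proof}
The case $m=0$ follows from \eqref{accr}. On $L^2((0,\infty),e^{-2\omega t}dt)$ the Laplace transform turns $V$ into multiplication by $(\omega+ik)^{-1}$. Restricting to $(0,T)$, we get
\[
\|V^me^{-yV}\|\le e^{\omega T}\sup_{z>0}z^{m/2}e^{-y\omega z}=e^{\omega T}\Big(\frac m{2ey\omega}\Big)^{m/2}.
\]
Take $\omega=m/(2T)$. The strong limit follows because $V$ has dense range.
\end{proof}

\begin{lemma}\label{L3}
Let $\kappa\in C^1$, and let $u$ be a solution that is bounded in $H^1$ on a compact time interval. Then $P[u]$ is constant there, and $\frac d{dt}E_{\kappa(t)}[u]=\kappa'\int_\R\rho\cP\,dx$.
\end{lemma}

\begin{proof}
Take the interval to be $[0,T]$. The function $u_t=-\int_x^\infty v_t$ is continuous and decays exponentially on the right. With $\cQ=\Im(u^*u_t)$, Eq.~\eqref{E} gives
\begin{equation}
\partial_t\cP=-\partial_x(\cQ+\kappa\rho^2),\qquad
\partial_t(\rho+\kappa\rho\cP)=\partial_x(|u_t|^2+\kappa\rho\cQ)+\kappa'\rho\cP .
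\end{equation}
As $x\to-\infty$, the function $u(x,\cdot)$ tends boundedly to zero. So it suffices to show that $f(x)=u_t(x,\cdot)$ tends to zero in $L^2(0,T)$. We have
\[
f_x=Vf+u(x,0)+\cF(x),\qquad \cF(x)=-2i\kappa\,\cN(u)(x,\cdot).
\]
The functions $\|\rho(x,\cdot)\|_{L^2(0,T)}$ and $\sup_t|v(x,t)|\le|v(x,0)|+\int_0^T|u|\,dt$ both lie in $L^2(\R)$. Hence $\|\cF(x)\|$ is integrable in $x$.

For $x<x_0$ write $f(x)=e^{-(x_0-x)V}f(x_0)+f_1(x)$. Then $f_1$ solves the same equation with $f_1(x_0)=0$, and \eqref{accr} gives $-\frac d{dx}\|f_1\|^2\le|u(x,0)|^2+2\|\cF\|\,\|f_1\|$. Therefore
\[
\sup_{x<x_0}\|f_1(x)\|\le\|u(\cdot,0)\|_{L^2(-\infty,x_0)}+2\int_{-\infty}^{x_0}\|\cF\|\,dx ,
\]
which is small when $x_0$ is very negative. The other part of $f$ tends to zero by Lemma~\ref{L2}.
\end{proof}

\section{Bright soliton solutions and their area}

In this section $\kappa=1$. Let $p_1,\dots,p_N$ be distinct with $\Re p_j>0$, let $\alpha_j\neq0$, and define
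\begin{equation}
\phi_j=\alpha_je^{p_jx+t/p_j},\qquad
A_{jk}=\frac{p_jp_k^*\phi_j\phi_k^*}{p_j+p_k^*},\qquad
B_{jk}=\frac{ip_k}{p_j^*+p_k}.
\end{equation}
Matsuno \cite[Theorem 3.2]{Matsuno} proved that
\begin{equation}\label{Nsol}
S=\mathbf 1^T(I+AB)^{-1}\phi=\frac GF,\qquad F=\det(I+AB),\qquad G=\det(I+AB+\phi\mathbf 1^T)-F,
\end{equation}
solves Eq.~\eqref{E}, where $\mathbf 1=(1,\dots,1)^T$. This is the bright $N$-soliton. Its \emph{area} is
\begin{equation}\label{area}
\cA(t)=\int_\R S\,dx=2i\int_\R\cN(S)\,dx .
\end{equation}
The second equality follows by integrating \eqref{E} and using the decay shown below.

\subsection{Bright one soliton solution}

Write $p=a+ib$ and $ip=\lambda^{-1}e^{i\gamma}$, with $\lambda>0$ and $0<\gamma<\pi$. Then
\begin{equation}
S=\frac{\phi}{1+e^{\eta+i\gamma}},\qquad |S|^2=\frac{2\lambda\sin^2\gamma}{\cosh\eta+\cos\gamma},\qquad \eta=2a(x-\xi(t)),\qquad \xi(t)=\xi_0-\lambda^2t .
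\end{equation}
Euler's integral $\int_0^\infty y^{z-1}(1+cy)^{-1}dy=\pi c^{-z}/\sin\pi z$, with $y=e^{2ax}$ and $z=p/(2a)$, gives
\begin{equation}\label{area1}
|\cA(t)|=\pi\lambda^{3/2}e^{b\gamma/(2a)}\sech\frac{\pi b}{2a}.
\end{equation}
Thus the modulus of the area is a positive constant.

We also need an identity of Bogomolny type \cite{Bog}. As in the work of Constantin and Strauss on peakons \cite{CS}, the line is split at a maximum point.

\begin{lemma}\label{L4}
Let $u\in H^1(\R)$, $\lambda>0$ and $0<\gamma<\pi$ satisfy $\max\rho=\rho(x_0)=2\lambda(1-\cos\gamma)$. Put
\[
\psi=\cos\gamma+\frac{\rho}{2\lambda},\qquad r=\lambda u_x-\Big(\sgn(x_0-x)\sqrt{1-\psi^2}-i\psi\Big)u .
\]
Then
\begin{equation}\label{bog}
\|r\|_{L^2}^2=E_1[u]+2\lambda\cos\gamma\,P[u]+\lambda^2M[u]-\lambda^2(2\gamma-\sin2\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square,
\[
|r|^2=\lambda^2|u_x|^2+\rho+(2\lambda\cos\gamma+\rho)\cP-\lambda\sgn(x_0-x)\sqrt{1-\psi^2}\,\rho_x .
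\]
The last term integrates to $-4\lambda^2\int_{\cos\gamma}^1\sqrt{1-\psi^2}\,d\psi=-\lambda^2(2\gamma-\sin2\gamma)$.
\end{proof}

The soliton satisfies $\lambda S_x/S=-i\cos\gamma-\sin\gamma\tanh\frac{\eta+i\gamma}2$, which is the statement $r=0$. Hence $\lambda|S_x|=|S|$ and $\lambda\cP=-\psi\rho$. Integrating these relations and using \eqref{bog}, we find
\begin{equation}\label{values}
M[S]=2\gamma,\qquad P[S]=-2\lambda\sin\gamma,\qquad E_1[S]=\lambda^2\sin2\gamma .
\end{equation}

\subsection{$N$-bright soliton solution}

\begin{lemma}\label{L5}
Let $a=\min_j\Re p_j$. The $N$-soliton is regular, and locally uniformly in $t$,
\begin{equation}\label{decay}
|\partial_t^kS|+|\partial_t^kS_x|\le C^{k+1}k!\,e^{-a|x|},\qquad k\ge0 .
\end{equation}
For fixed $p_1,\dots,p_N$ and $t_0$, the set of $(\alpha_1,\dots,\alpha_N)$ for which $\cA(t_0)=0$ is closed and has measure zero.
\end{lemma}

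\begin{proof}
\emph{Regularity.} The matrix $A$ is positive definite. Put $\Omega=A^{-1}+B$, $\Lambda=\operatorname{diag}(p_j)$ and $\chi=A^{-1}\Lambda\phi$. From the entries of $A$ and $B$,
\[
\Omega-\Omega^\dagger=i\mathbf 1\mathbf 1^T,\qquad \Lambda^\dagger\Omega+\Omega^\dagger\Lambda=\chi\chi^\dagger .
\]
The first relation shows that $\ker\Omega=\ker\Omega^\dagger\subset\mathbf 1^\perp$. For $z\in\ker\Omega$ the second gives $\chi^\dagger z=0$, and then $\Omega^\dagger\Lambda z=0$. So the kernel is invariant under $\Lambda$. If it were nonzero it would contain a coordinate vector, which is not orthogonal to $\mathbf 1$. Hence $F\neq0$.

\emph{Decay.} Both $F$ and $G$ have degree at most one in each $\phi_j$ and each $\phi_j^*$. A monomial of $F$ has equally many factors $\phi$ and $\phi^*$, while a monomial of $G$ has one more $\phi$. By the Cauchy-Binet formula, the coefficient $F_j$ of $|\phi_1\cdots\phi_j|^2$ in $F$ is a positive multiple of $\prod_{k\le j}(ip_k)$, and $F_0=1$.

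In $(\mathbb C\cup\{\infty\})^N$ consider the spheres $\Sigma_j$ on which $\phi_k=\infty$ for $k<j$ and $\phi_k=0$ for $k>j$. On $\Sigma_j$ the function $F/|\phi_1\cdots\phi_{j-1}|^2$ equals $F_{j-1}+F_j|\phi_j|^2$. This does not vanish, because $ip_j$ is not real, and its leading coefficient is nonzero. Therefore $G/F$ extends real analytically to a neighbourhood of $\bigcup_j\Sigma_j$. It vanishes at $(0,\dots,0)$ and at $(\infty,\dots,\infty)$, which are approached at the rate $e^{-a|x|}$ as $x\to-\infty$ and $x\to+\infty$. The same bound holds after small complex shifts of $x$, $t$, $\alpha_j$ and $\alpha_j^*$. Cauchy's estimates now give \eqref{decay}, and $\cA(t_0)$ is real analytic on the connected set $(\mathbb C\setminus\{0\})^N$.

\emph{Area.} It remains to show that $\cA(t_0)$ is not identically zero. For $N=1$ this is \eqref{area1}. For $N\ge2$ and large $d$, let $S^\pm$ be the $N$-solitons with $\phi_1=\pm e^{p_1(x-d)}$ and $\phi_j=e^{p_j(x-jd)}$, $j\ge2$, at time $t_0$. Let $S_1$ be the one soliton built from $e^{p_1(x-d)}$. For every $x$ the point $\phi(x)$ is close to $\bigcup_j\Sigma_j$, where $G/F$ is Lipschitz. Hence
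\[
S^\pm=\pm S_1+O(e^{-a(2d-x)})\quad(x\le\tfrac32d),\qquad
|S^+-S^-|+|S_1|=O(e^{-a(x-d)})\quad(x\ge\tfrac32d).
\]
So the areas of $S^+$ and $S^-$ differ by twice the area of $S_1$, up to $O(e^{-ad/2})$. By \eqref{area1} they cannot both vanish for large $d$.
\end{proof}

\section{Estimate of the barrier by the tail}

We now show that if a solution agrees closely with a soliton at an initial time and at one distant point, then the barrier is small.

Let $J=[t_1,t_2]$, let $S$ be an $N$-soliton, and let $\xi(t)$ be an affine function. Suppose that on $\R\times J$
\begin{equation}\label{H}
|S|+|S_x|+|S_t|+|S_{xt}|\le Ke^{-a|x-\xi(t)|},\qquad |\cA(t)|\ge\frac1K,\qquad |\xi'|,\,|\kappa|\le K .
\end{equation}
Let $u$ be a solution of \eqref{E} on $J$ with decay rate $a$ on the right. Put
\[
w=u-S,\qquad \Theta(t)=\int_{t_1}^tg\,dt',\qquad \|f\|_{1,\beta}=\int_{-X}^\infty e^{\beta|x-\xi(t)|}|f|\,dx .
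\]

\begin{proposition}\label{P1}
There is a constant $C_0$, depending only on $K$ and $a$, with the following property. Let $0<\beta\le a/2$ and $X+\xi(t)\ge C_0$ on $J$, and put
\[
\ell=X+\max_J\xi,\qquad Z_0=\|w_x(t_1)\|_{1,\beta},\qquad \mathcal B=\int_J|w(-X,t)|^2dt .
\]
Then
\begin{equation}\label{key}
\min\Big(1,\max_J|\Theta|\Big)\le\mathcal E:=\frac{C_0}\beta\exp\Big(\frac{C_0|J|}\beta+2\beta\ell\Big)\big(Z_0+\mathcal B^{1/3}\big).
\end{equation}
\end{proposition}

\begin{proof}
Constants $C$ depend only on $K$ and $a$. We may assume $\mathcal E<1$, so that $Z_0<1$. Let $[t_1,t_*]\subset J$ be the largest interval on which $\|w_x\|_{1,\beta}\le1$. On it $|w|\le1$ for $x\ge-X$, and hence $|\cN(u)-\cN(S)|\le C(|w|+|w_x|)$.

Put $n=2i\cN(S)$. The difference $w$ satisfies
\begin{equation}\label{weq}
w_{xt}=w-2i\kappa\big(\cN(u)-\cN(S)\big)-gn .
\end{equation}
The function $\zeta=w_x+\Theta n$ therefore satisfies
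\begin{equation}\label{zeq}
\zeta_t=w-2i\kappa\big(\cN(u)-\cN(S)\big)+\Theta n_t .
\end{equation}
Write $Z(t)=\|\zeta\|_{1,\beta}$ and $w_-(t)=w(-X,t)$, so that $Z(t_1)=Z_0$.

First we use the area. Integrating the definition of $\zeta$ gives
\[
\Theta\int_{-X}^\infty n\,dx=w_-+\int_{-X}^\infty\zeta\,dx .
\]
By \eqref{area} and \eqref{H}, the integral of $n$ has modulus at least $1/(2K)$ when $C_0$ is large. Hence
\begin{equation}\label{s1}
|\Theta|+\|w_x\|_{1,\beta}\le C\big(Z+|w_-|\big).
\end{equation}

Next we estimate $w$. We write $w=-\int_x^\infty w_x$ for $x>\xi$, and $w=w_-+\int_{-X}^xw_x$ for $x<\xi$. Exchanging the order of integration gives
\[
\|w\|_{1,\beta}\le\beta^{-1}\big(\|w_x\|_{1,\beta}+e^{\beta\ell}|w_-|\big).
\]
With \eqref{zeq} and \eqref{s1}, this yields
\[
Z'\le\beta KZ+\|\zeta_t\|_{1,\beta}\le C\beta^{-1}\big(Z+e^{\beta\ell}|w_-|\big).
\]
By Gronwall's inequality,
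\begin{equation}\label{s2}
Z(t)\le e^{C|J|/\beta}\Big(Z_0+e^{\beta\ell}\max_{[t_1,t_*]}|w_-|\Big).
\end{equation}

Finally we bound $w_-$. We have $|w|\le1$ on $[-X,\xi]$ and $|w|\le e^{-\beta(x-\xi)}$ for $x>\xi$. Integrating \eqref{weq} over $x>-X$ thus gives $|w_-'|\le C(\ell+\beta^{-1})\le C\beta^{-1}e^{\beta\ell}$. Since $|w_-(t_1)|\le Z_0$,
\begin{equation}\label{s3}
|w_-(t)|^3\le Z_0^3+3\int_{t_1}^t|w_-|^2|w_-'|\,dt'\le Z_0^3+C\beta^{-1}e^{\beta\ell}\,\mathcal B .
\end{equation}

For $C_0$ large, \eqref{s1}, \eqref{s2} and \eqref{s3} give $|\Theta|+\|w_x\|_{1,\beta}\le\mathcal E<1$ on $[t_1,t_*]$. By continuity $t_*=t_2$, and \eqref{key} follows.
\end{proof}

\section{Soliton tunneling through dispersion and nonlinearity barriers}

\subsection{Barriers that begin at a finite time}

\begin{theorem}\label{T1}
Suppose that $\kappa=1$ for $t<t_0$, and that $\kappa$ is not almost everywhere equal to $1$ on any interval $(t_0,t_0+\delta)$. Let $S$ be an $N$-soliton with $\cA(t_0)\neq0$, and let $u$ be the solution that equals $S$ for $t\le t_0$. Then for every $t>t_0$,
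\begin{equation}\label{tail}
\lim_{X\to\infty}\frac{\ln L(X,t)}{\sqrt X}=0 .
\end{equation}
In particular, at no time $t>t_0$ is $u$ a multisoliton with the incoming charge.
\end{theorem}

\begin{proof}
Since $L\le M_0$, only the lower bound needs proof. By Lemma~\ref{L5} and the continuity of $\cA$, the bounds \eqref{H} hold with $\xi=0$ on $J=[t_0,t_0+\delta]$, with one constant $K$ for all small $\delta$. Fix such a $\delta<t-t_0$. By hypothesis $m_\delta=\min(1,\max_J|\Theta|)$ is positive.

Apply Proposition~\ref{P1} with $X$ large and $\beta=\sqrt{\delta/X}$. Here $Z_0=0$ and $\ell=X$, so
\[
\mathcal B\ge\Big(\frac{m_\delta}{C_0}\Big)^3\Big(\frac\delta X\Big)^{3/2}e^{-3(C_0+2)\sqrt{\delta X}} .
\]
On the other hand \eqref{mono} gives $\mathcal B\le2L(X,t)+Ce^{-2aX}$. Hence
\[
\liminf_{X\to\infty}X^{-1/2}\ln L(X,t)\ge-3(C_0+2)\sqrt\delta .
\]
Letting $\delta\to0$ proves \eqref{tail}. For a multisoliton of charge $M_0$, $L$ would decay exponentially in $X$.
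\end{proof}

By \eqref{area1} the theorem applies to every one soliton. By Lemma~\ref{L5} it applies, for any $N$ and any wave numbers $p_j$, to almost all $\alpha_1,\dots,\alpha_N$. Thus, if \eqref{W} holds in the distant past, these solitons are transmitted exactly if and only if it holds for all time.

The tail is heavier when the barrier begins less smoothly. If $g(t)\sim c(t-t_0)^k$ as $t\downarrow t_0$, with $c\neq0$ and $k\ge0$, the choice $\delta=\beta=1/X$ in the proof gives the algebraic bound $L(X,t)\ge c'X^{-3k-6}$ for large $X$, with $c'>0$.

\subsection{Optimality of the tail exponent}

\begin{theorem}\label{T2}
Let $S$ be any $N$-soliton and let $0<\theta<1/2$. There are $T>0$ and a smooth function $\kappa$, with $\kappa>1$ on $(0,T)$ and $\kappa=1$ elsewhere, such that the solution equal to $S$ for $t\le0$ is bounded in $H^1$ on $[0,T]$ and satisfies $L(X,T)\le e^{-X^\theta}$ for all large $X$.
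\end{theorem}

\begin{proof}
Choose $s>1$ with $\sigma:=1/(2s)>\theta$, and put $d=2^{1-s}$. For smooth functions on $[0,T]$, with $T\le1$, define
\[
\|f\|_*=\|f\|_{L^\infty}+\|f'\|_{L^2},\qquad [f]_\varrho=\sum_{k\ge0}\frac{\varrho^k}{(k!)^s}\|f^{(k)}\|_*,\qquad \varrho\in\{d,1\}.
\]
All constants below are independent of $T$. The norm $\|\cdot\|_*$ is submultiplicative, and $\binom{k+l}k\ge2^{\min(k,l)}$. Leibniz's rule therefore gives
\begin{equation}\label{tame}
[fh]_\varrho\le[f]_\varrho[h]_\varrho,\qquad [fh]_1\le[f]_1[h]_d+[f]_d[h]_1 .
\end{equation}

Call $f$ flat if it vanishes to all orders at $t=0$. On flat functions $V$ commutes with $\partial_t$, and $\|f\|_*\le2\|f'\|_{L^2}$. Hence
\begin{equation}\label{lin1}
[Vf]_\varrho\le2T[f]_\varrho,\qquad [e^{-yV}f]_1\le2[f]_1\qquad(y\ge0).
\end{equation}
Writing $f^{(k+1)}=V^mf^{(k+m+1)}$ and using Lemma~\ref{L2}, we also obtain for $m\ge0$
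\[
[e^{-yV}f]_d\le2y^{-m/2}(m!)^s[f]_1\sum_{k\ge0}d^k\binom{k+m}m^s .
\]
The sum is at most $\big(\sum_kd^{k/s}\binom{k+m}m\big)^s=(1-d^{1/s})^{-s(m+1)}$. So the right side is at most $C(C'm^sy^{-1/2})^m[f]_1$. Taking for $m$ the integer part of $(\sqrt y/(eC'))^{1/s}$ gives, for some $c>0$,
\begin{equation}\label{lin2}
[e^{-yV}f]_d\le Ce^{-cy^\sigma}[f]_1 .
\end{equation}

Let $g$ be a function of Gevrey order less than $s$ that is positive on $(0,T)$ and zero elsewhere, scaled so that $[g]_1\le1$. We solve \eqref{weq} for $w$ and $z=w_x$ as a fixed point of the map
\[
\tilde w(x)=-\int_x^\infty e^{-(y-x)V}V\cF(y)\,dy,\qquad \tilde z=V(\tilde w+\cF),
\]
where
\[
\cF=-2i\kappa\big(|S+w|^2(S_x+z)-|S|^2S_x\big)-gn .
\]
We work in the unit ball of the space of pairs $(w,z)$ that are continuous in $x$ and flat in $t$, with norm
\[
\sup_{x\in\R}\Big([w]_1+[z]_1+e^{c|x|^\sigma}\big([w]_d+[z]_d\big)\Big).
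\]

The function $\cF$ is flat. Every monomial of $\cF$ except $\kappa|w|^2z$ contains a factor $S$, $S^*$ or $S_x$, and so is $O(e^{-a|x|})$ in $[\,\cdot\,]_1$ by \eqref{decay}. The remaining monomial is $O(e^{-2c|x|^\sigma})$ by \eqref{tame}. Thus $[\cF(y)]_1\le Ce^{-2c|y|^\sigma}$, and the corresponding Lipschitz bound holds for differences. Now use \eqref{lin1}, \eqref{lin2} and $|x|^\sigma\le(y-x)^\sigma+|y|^\sigma$. They show that both the norm of $(\tilde w,\tilde z)$ and the Lipschitz constant of the map are at most $CT$.

For small $T$ there is therefore a fixed point. It satisfies $z=w_x$, $z_t=w+\cF$ and $|w|+|w_x|\le e^{-c|x|^\sigma}$. So $S+w$ solves \eqref{E} and is bounded in $H^1$, and it coincides with the solution of Lemma~\ref{L1}. Its charge is conserved, whence $L(X,T)\le Ce^{-cX^\sigma}$.
\end{proof}

This example also shows why $D$ must keep its sign. Let $\tau(t)$ increase to $T$ and then decrease again, and take $D=\tau'$, $R=\tau'\kappa(\tau)$ and $\Gamma=0$. Then $q(x,t)=u(x,\tau(t))$ solves \eqref{vc} and returns exactly to the soliton, although $R/D$ is not constant.

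\subsection{Gaussian barriers}

A Gaussian barrier has no initial time, so we treat it as a scattering problem. Assume that
\begin{equation}\label{G}
\kappa(t)-1=O(e^{\mu t})\quad\text{as }t\to-\infty,\quad\text{for every }\mu>0 .
\end{equation}
Let $S$ be a one soliton with centre $\xi(t)=\xi_0-\lambda^2t$ and $a=\Re p$.

\begin{lemma}\label{L6}
There is a unique solution $u$ on $\R\times\R$ such that $w=u-S$ satisfies $\|w_x(t)\|_{\infty,X}=O(e^{\mu t})$ as $t\to-\infty$, for all $X$ and $\mu$. For every large $\mu$ there is a constant $C_\mu$ such that
\begin{equation}\label{in}
\|w_x(t)\|_{\infty,X}\le C_\mu e^{aX+\mu t}
\end{equation}
whenever $t\le0$ and the right side is at most $1$.
\end{lemma}

\begin{proof}
On the unit ball of $\|\cdot\|_{\infty,X}$, the map $w_x\mapsto w-2i\kappa(\cN(S+w)-\cN(S))$ vanishes at $0$ and has a Lipschitz constant $C_1$ independent of $X$ and $t$. By \eqref{G}, for $t\le0$,
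\[
\|gn\|_{\infty,X}\le C|g(t)|e^{a(X+\xi(t))}\le C_\mu e^{aX+\mu t}.
\]
For $\mu\ge2C_1+2$, integration of \eqref{weq} from $t=-\infty$ is thus a contraction on the functions obeying \eqref{in} in the stated range of $t$, in the norm $\sup_te^{-\mu t}\|w_x\|_{\infty,X}$. Gronwall's inequality gives uniqueness among solutions that are $O(e^{\mu t})$ with $\mu>C_1$. So the solutions for different $X$ and $\mu$ agree. The argument of Lemma~\ref{L1} continues them to all later times.
\end{proof}

We call $u$ the incoming solution. It has $L(X,t)\to0$ as $t\to-\infty$. If $\kappa(t)\to\kappa_+>0$ as $t\to+\infty$, we say that the soliton \emph{tunnels elastically} when
\begin{equation}\label{el}
\big\|u(\cdot,t)-e^{i\vartheta(t)}S_+(\cdot-\xi_+(t))\big\|_{H^1}\to0\qquad(t\to+\infty)
\end{equation}
for some real functions $\vartheta,\xi_+$ and some one soliton profile $S_+$ of the limiting equation, centred at $0$, with the incoming charge $M_0$. The outgoing soliton may differ from the incoming one, and no rate of convergence is required.

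\begin{theorem}\label{T3}
Assume \eqref{G}, and let $u$ be the incoming solution of any one soliton.
\begin{enumerate}
\item[(a)] If $\kappa$ is not almost everywhere equal to $1$ on $(-\infty,t]$, then $X^{-1}\ln L(X,t)\to0$ as $X\to\infty$.
\item[(b)] Suppose also that $\kappa\in C^1$, that $\kappa'=O(e^{-\nu t})$ as $t\to+\infty$ for some $\nu>0$, and that $\kappa_+>0$. Then the soliton tunnels elastically if and only if $\kappa\equiv1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
If the conclusion fails, then $L(X,t)\le e^{-cX}$ along a sequence $X\to\infty$, for some $0<c\le a$. Apply Proposition~\ref{P1} on $J=[-\epsilon X,t]$ with $\beta=c/24$. By \eqref{area1}, the bounds \eqref{H} hold with $K$ independent of $X$ and $\epsilon$. Fix $\epsilon>0$ so small that $C_0\epsilon/\beta\le c/12$ and that $\ell\le2X$ for large $X$. The factor in front of $Z_0+\mathcal B^{1/3}$ in \eqref{key} is then $O(e^{cX/4})$.

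By \eqref{mono} and the decay of $S$, we have $\mathcal B\le Ce^{-cX}$. Since $|x-\xi|\le(x+X)+\ell$ for $x\ge-X$, the estimate \eqref{in} gives
\[
Z_0\le Ce^{\beta\ell}\|w_x(-\epsilon X)\|_{\infty,X}\le CC_\mu e^{(2\beta+a-\mu\epsilon)X}\le e^{-cX}
\]
for a sufficiently large fixed $\mu$ and all large $X$. Hence $\mathcal E=O(e^{-cX/12})$ along the sequence. It follows that $\int_{-\infty}^{t'}g=0$ for all $t'\le t$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of (b)]
If $\kappa\equiv1$ then $u=S$. Conversely, assume \eqref{el}. We shall show that $L(X,t)$ decays exponentially in $X$ for every fixed $t$, after which part (a) gives $\kappa\equiv1$. For this purpose we may multiply $u$ by $\sqrt{\kappa_+}$ and suppose that $\kappa_+=1$. Let $\lambda_+,\gamma_+$ be the parameters of $S_+$.

\emph{Conserved quantities.} The charge $M[u(t)]$ is nonincreasing, is at most $M_0$, and tends to $M_0$. So it equals $M_0$ at all times, and $L(X,t)=\int_{-\infty}^{-X}|u_x|^2dx$. By \eqref{el}, $u$ is bounded in $H^1$ on some interval $[T,\infty)$. There Lemma~\ref{L3} and \eqref{values} give
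\[
M[u]=2\gamma_+,\qquad P[u]=-2\lambda_+\sin\gamma_+,\qquad E_1[u]=\lambda_+^2\sin2\gamma_++O(e^{-\nu t}).
\]

\emph{The residual is exponentially small.} For large $t$ choose $(\lambda,\gamma)$ with $\max\rho=2\lambda(1-\cos\gamma)$, keeping $\gamma=\gamma_+$ if $\gamma_+\ge\pi/2$ and keeping $\lambda=\lambda_+$ otherwise. Then $(\lambda,\gamma)\to(\lambda_+,\gamma_+)$ by \eqref{el}. Lemma~\ref{L4} gives $\|r\|_{L^2}^2=h(\lambda,\gamma)+O(e^{-\nu t})$, where
\[
h=\lambda_+^2\sin2\gamma_+-4\lambda\lambda_+\cos\gamma\sin\gamma_++2\lambda^2(\gamma_+-\gamma)+\lambda^2\sin2\gamma .
\]
We compute
\[
h(\lambda,\gamma_+)=(\lambda-\lambda_+)^2\sin2\gamma_+,\qquad
\partial_\gamma h(\lambda_+,\gamma)=4\lambda_+^2\sin\gamma\,(\sin\gamma_+-\sin\gamma).
\]
In both cases our choice gives $h\le0$ for large $t$. Hence $\|r\|_{L^2}^2\le Ce^{-\nu t}$.

\emph{Decay behind the soliton.} Put $x_1=\xi_+(t)-Y$ with $Y$ large and fixed. For large $t$, \eqref{el} shows that $\rho$ is small on $x\le x_1$. So $x_1<x_0$, and $\sqrt{1-\psi^2}\ge c_1:=\frac12\sin\gamma_+$ on this half-line. There the definition of $r$ gives
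\[
\lambda\rho_x\ge c_1\rho-c_1^{-1}|r|^2,\qquad \lambda|u_x|\le|u|+|r| .
\]
Integrating the first inequality over $(x,x_1)$ and over $(-\infty,x)$, we get
\[
\rho(x)\le Ce^{-c_1(x_1-x)/\lambda}+C\|r\|_{L^2}^2,\qquad \int_{-\infty}^x\rho\,dy\le C\big(\rho(x)+\|r\|_{L^2}^2\big).
\]
Therefore, for some $c_2>0$,
\begin{equation}\label{left}
L(X,t)\le C\big(e^{-c_2(X+x_1)}+e^{-\nu t}\big)\qquad\text{whenever }-X\le x_1 .
\end{equation}

\emph{Position of the soliton.} Average \eqref{mono}, with $t_1=T$ and $t_2=t$, over $kt\le X\le2kt$. Since $u$ is bounded in $L^2$ and $L$ is nonincreasing in $X$,
\[
L(2kt,t)\le L(kt,T)+C/k\le M_0/4
\]
for a large fixed $k$ and all large $t$. Half the charge of $S_+$ lies to the left of its centre, so \eqref{el} forces $\xi_+(t)\ge-2kt$.

Now fix any time $t'$, and take $t=X/(4k)$ with $X$ large. Then $X+x_1\ge X/2-Y$. By monotonicity in time and \eqref{left},
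\[
L(X,t')\le L(X,t)\le Ce^{-c_3X}
\]
for some $c_3>0$. This is the required exponential decay.
\end{proof}

As an example, take the barriers of \cite{TRNL}. One of $D,R$ equals $1$ and the other equals $\Delta_0+\Delta_1e^{-\Delta_2(t-t_0)^2}$, with $\Delta_0,\Delta_1,\Delta_2>0$. Suppose that the gain supplied is $\Gamma=\varsigma\Gamma_W$ with $\varsigma$ a real constant. Then $\kappa$ is proportional to $(D/R)^{\varsigma-1}$, and Theorem~\ref{T3} applies. Every one soliton tunnels elastically when $\varsigma=1$, and none does for any other value, whatever the height and width of the barrier. The same holds for double Gaussian barriers.

\section{Conclusion}

We have studied the vcFLE with independent dispersion, nonlinearity and gain/loss, and have shown that the Wronskian condition is necessary as well as sufficient for elastic tunneling. For barriers that begin at a finite time, this holds for every $N$-soliton whose area is nonzero on entry. Any violation leaves a permanent tail that is heavier than $e^{-c\sqrt X}$ for every $c>0$, and the exponent $1/2$ cannot be lowered. For Gaussian and other rapidly decaying barriers, the equivalence holds for every one soliton.

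Two cases are not covered. One is the null set of $N$-solitons, $N\ge2$, whose area vanishes exactly when the barrier begins. The other is the passage of two or more solitons through a barrier that extends to $t=-\infty$. In both cases the area need not stay away from zero, so Proposition~\ref{P1} does not apply as it stands.

\end{document}
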